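# A Short Proof of Consistency for Risk Estimates Along the Trajectory of Proximal SGD

Claude

*Autonomous unpublished manuscript*

## Abstract

Tan and Bellec proposed two estimates of the generalization error of proximal SGD iterates in robust regression, with dimension proportional to the sample size and possibly heavy-tailed noise. One estimate uses the feature covariance and the other does not. We give a short proof of both consistency theorems, with the same finite-sample bounds. The first estimate agrees with leave-one-out cross-validation up to a small error, by Stein's formula in a single row. For the second, we observe that the design is a bounded-rank perturbation of a Gaussian matrix independent of all Jacobians along the trajectory. The Jacobians can therefore be treated as constants, and a rank-one update identity completes the proof. This also shows that the data-driven weights are themselves $\sqrt n$-consistent.

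## 1 Introduction

Suppose that a design $X\in\mathbb R^{n\times p}$ and a response $y\in\mathbb R^n$ are related by
$$
y=Xb^*+\varepsilon .
$$
The rows $x_i$ of $X$ have covariance $\Sigma$, and the noise $\varepsilon$ is independent of $X$ and may have infinite variance. Running proximal stochastic gradient descent (SGD) on a robust loss $\rho$ produces iterates $\hat b^1,\dots,\hat b^T$. To decide when to stop, one needs the out-of-sample error of each iterate, up to an additive term that does not depend on $t$.

Tan and Bellec [1] obtain it from the approximation
$$
\|\Sigma^{1/2}(\hat b^t-b^*)\|^2+\frac{\|\varepsilon\|^2}{n}\;\approx\;\frac1n\Big\|y-X\hat b^t+\sum_{s<t}W_{ts}f_s\Big\|^2, \tag{1}
$$
where $f_s$ is the vector of loss derivatives on the $s$-th batch. They prove (1) for a $T\times T$ matrix $W$ that involves $\Sigma$, and then for an observable substitute $\hat K^{-1}\hat A$.

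This paper proves both statements by a shorter route. Beyond elementary probability and calculus, the only inputs are the tail bound for the norm of a Gaussian matrix and the variance formula for Stein's identity.

### 1.1 Related literature

The proof in [1] builds on the square-loss analysis in [2]. It differentiates the iterates and the loss derivatives in every entry of $X$, derives five summation identities, and bounds their remainders. It then controls nine auxiliary matrices with two imported inequalities: a matrix form of Stein's formula and a chi-square type inequality originating in [3]. We need none of these identities, matrices or inequalities. Han and Xu [4] reach related estimates through state evolution, for designs with independent entries.

Our proof of the first theorem combines two known ideas. For M-estimators, Stein's formula in one row is used by Bellec and Shen [5], and Bellec [6, Proposition 1.1] uses it to compare corrected predictions with leave-one-out predictions. Tan and Bellec [7] motivate their estimate for primal–dual iterates by the same comparison. The second idea is to bound the variance of cross-validation by deleting two observations, which is classical in algorithmic stability [9, 10]. For least-squares gradient descent, consistency of leave-one-out cross-validation is proved in [11].

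The main change concerns the second theorem. We use the Gaussian conditioning technique of Bolthausen [12] and Bayati and Montanari [13], but keep only a rank bound from it, so no state evolution is needed. What remains is a rank-one update and the concentration of a quadratic form, as in random matrix theory [14]. The closest precedent we know is [6], where a conditioning argument compares the weights of approximate leave-one-out with a mean-field weight for strongly convex M-estimators.

## 2 Problem setup

Let $\psi=\rho'$ act componentwise. The batches $I_t\subset[n]$ are independent of $(X,\varepsilon)$, and $S_t=\sum_{i\in I_t}e_ie_i^\top$. With step sizes $\eta_t$ and $a_t=\eta_t/|I_t|$, the algorithm is
$$
f_t=S_t\,\psi(y-X\hat b^t),\qquad v_t=\hat b^t+a_tX^\top f_t,\qquad \hat b^{t+1}=\phi_t(v_t). \tag{2}
$$
Taking $\phi_t$ to be the identity gives SGD, and soft-thresholding gives proximal SGD for the Lasso penalty. The choice $I_t=[n]$ gives the full-batch versions.

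Let $D_t$ be the diagonal Jacobian of $\psi$ at $y-X\hat b^t$, and let $\tilde D_t$ be the Jacobian of $\phi_t$ at $v_t$. As in [1], the definition of the estimates presupposes that these exist almost surely. For componentwise maps, such as Huber's $\psi$ or soft-thresholding, this proviso is unnecessary. Any fixed Borel version of the derivative, bounded by $1$, satisfies the chain rule almost everywhere [16, Theorem 2.1.11] and may be used below.

## 3 Main results

The assumptions are those of [1], with the same numbering.

**Assumption 3.1.** The rows of $X$ are i.i.d. $N(0,\Sigma)$, where $0<\lambda_{\min}(\Sigma)\le1\le\lambda_{\max}(\Sigma)\le\kappa\lambda_{\min}(\Sigma)$. Moreover $\|\Sigma^{1/2}b^*\|\le\delta$.

**Assumption 3.2.** The $\varepsilon_i$ are i.i.d., their law does not depend on $(n,p)$, and $\mathbb E|\varepsilon_i|\le\delta$.

**Assumption 3.3.** The loss $\rho$ is convex and $C^1$, and $\psi$ is 1-Lipschitz with $|\psi|\le\delta$. Each $\phi_t:\mathbb R^p\to\mathbb R^p$ is 1-Lipschitz with $\phi_t(0)=0$. Also $|I_t|\ge c_0n$ and $0\le\eta_t\le\eta_{\max}$. The initial point is deterministic with $\|\hat b^1\|\le\delta$ (the proofs in [1] take $\hat b^1=0$).

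**Assumption 3.4.** The loss $\rho$ is $C^2$ and $\rho''>0$.

**Assumption 3.5.** The dimensions satisfy $p/n\le\gamma$.

Throughout, $C$ denotes a constant that depends only on $(T,\gamma,\eta_{\max},c_0,\delta,\kappa)$. For matrices, $\|\cdot\|$ is the operator norm.

### 3.1 Intuition regarding the proof

Deleting observation $i$ moves $\hat b^t$ by $O(n^{-1/2})$. By Stein's formula, the inner product of $x_i$ with this displacement is close to its divergence in $x_i$, and that divergence is essentially the correction term in (1). So the right side of (1) is close to the leave-one-out criterion, which is accurate because the algorithm is stable.

To remove $\Sigma$ we need $\hat A\approx\hat KW$. If the Jacobians were deterministic, this would be a routine relation between traces of polynomials in a Gaussian matrix. In fact they depend on $X$, possibly discontinuously. However, they see $X$ only through $2T$ matrix–vector products. Resampling that part of $X$ removes the dependence. It is also a perturbation of rank at most $2T$, so it changes normalized traces by only $O(1/n)$.

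### 3.2 Formal matrix notation

Define the $p\times p$ matrices
$$
P_t=\tilde D_t(I_p-a_tX^\top S_tD_tX),\qquad 
\Gamma_{ts}=\begin{cases}a_sP_{t-1}\cdots P_{s+1}\tilde D_s,&s<t,\\0,&s\ge t,\end{cases} \tag{3}
$$
where an empty product is the identity. By induction, for vectors or matrices $\xi_t,q_t$,
$$
\xi_1=0,\quad \xi_{t+1}=P_t\xi_t+a_t\tilde D_tq_t
\qquad\Longrightarrow\qquad \xi_t=\sum_s\Gamma_{ts}q_s. \tag{4}
$$
The $\Gamma_{ts}$ are the blocks of the matrix $\Gamma$ in [1]. Written entrywise, the three $T\times T$ matrices of that paper are
$$
\begin{aligned}
W_{ts}&=\operatorname{Tr}(\Sigma\Gamma_{ts}),\qquad 
\hat A_{ts}=\operatorname{Tr}(D_tX\Gamma_{ts}X^\top),\\
\hat K_{ts}&=\mathbf 1\{t=s\}\operatorname{Tr}D_t-\operatorname{Tr}(D_tX\Gamma_{ts}X^\top S_sD_s).
\end{aligned} \tag{5}
$$
Under Assumption 3.4, $\hat K$ is lower triangular with positive diagonal, and we set $\tilde W=\hat K^{-1}\hat A$.

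### 3.3 Main results: consistency of the two estimates

Fix $t\in[T]$. The corrected residuals are
$$
\hat c=y-X\hat b^t+\sum_{s<t}W_{ts}f_s,\qquad 
\tilde c=y-X\hat b^t+\sum_{s<t}\tilde W_{ts}f_s .
$$
The target and its two estimates are
$$
r_t=\|\Sigma^{1/2}(\hat b^t-b^*)\|^2+\frac{\|\varepsilon\|^2}n,\qquad
\hat r_t=\frac{\|\hat c\|^2}n,\qquad \tilde r_t=\frac{\|\tilde c\|^2}n .
$$
Put $\alpha_n=n^{-1/2}+\mathbb E\min\{1,\|\varepsilon\|/n\}$. The next two statements are Theorems 3.6 and 3.7 of [1].

**Theorem 3.6** (Proved in Appendix B.1). *Under Assumptions 3.1, 3.3 and 3.5, for every $\zeta>0$,*
$$
\mathbb P(|\hat r_t-r_t|>\zeta)\le\max\{1,C/\zeta\}\,\alpha_n .
$$
*If Assumption 3.2 also holds, then $\alpha_n\to0$, so $\hat r_t-r_t\to0$ in probability.*

**Theorem 3.7** (Proved in Appendix B.3). *Let Assumptions 3.1 and 3.3–3.5 hold, and let the $\varepsilon_i$ be independent. Choose $M$ with $\mathbb P(|\varepsilon_i|>M)\le1/6$ for all $i$, and set $\mu=\min_{|u|\le M+C}\rho''(u)\in(0,1]$. For every $\zeta>0$,*
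$$
\mathbb P(|\tilde r_t-r_t|>\zeta)\le2e^{-n/18}+\max\Big\{1,\frac C{\mu\zeta}\Big\}\,\alpha_n .
$$
*Under Assumption 3.2 one may take $M=6\delta$, and for a fixed loss $\tilde r_t-r_t\to0$ in probability.*

The second theorem follows from the first and the following bound, which requires neither Assumption 3.2 nor Assumption 3.4.

**Proposition 3.8** (Proved in Appendix B.2). *Under Assumptions 3.1, 3.3 and 3.5,*
$$
\mathbb E\big[\,\|\hat A-\hat KW\|\;\big|\;\varepsilon,I_1,\dots,I_T\big]\le C\sqrt n .
$$

**Remark 3.9.** In [1], the loss and the noise law are treated as fixed, and the notation for the constant in Theorem 3.7 omits them. The proof there uses the same independence of the noise, the same quantile $M$ and the same kind of minimum of $\rho''$: see the constant $c_*$ in the proof of its Lemma C.1. Our factor $1/\mu$ makes this dependence explicit. Appendix D shows that the dependence on the loss cannot be removed.

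**Remark 3.10.** Lemma C.3 of [1] controls $\hat A-\hat KW$ only after multiplication by matrices of inner products from the trajectory, which may be singular. Proposition 3.8 has no such factor. Together with (12) below, it gives $\|\tilde W-W\|=O_P(n^{-1/2})$ for a fixed loss under Assumptions 3.1–3.5.

## 4 Discussion

The proof differentiates the algorithm once, in a single row, and does so only for Theorem 3.6. The passage to Theorem 3.7 never uses that $D_t$ and $\tilde D_t$ are derivatives. Proposition 3.8 holds for any contractions determined by the trajectory, provided $D_t$ is diagonal.

Gaussianity is used in an essential way in Stein's formula and in the resampling. An extension of this argument to other designs would have to replace those two steps.

---

# Supplementary Material

## A Auxiliary results

In Appendices A–C we condition on $\varepsilon$ and the batches, except when passing to the final probability bounds. This does not change the law of $X$. Assumption 3.1 gives $\|\Sigma\|\le\kappa$ and $\|b^*\|\le\delta\sqrt\kappa$.

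Let $L=1+\|X\|/\sqrt n$. **We write $U\lesssim V$ for the pointwise inequality $U\le CL^CV$.** By [15, Theorem II.13],
$$
\mathbb P\big(\|X\Sigma^{-1/2}\|>\sqrt n+\sqrt p+u\big)\le e^{-u^2/2},\qquad u\ge0. \tag{6}
$$
Hence each moment of $L$ is bounded uniformly in $n$. In particular, if $0\le U\lesssim V$ with $V$ deterministic, then $\mathbb EU^2\le CV^2$.

Put $h_t=\hat b^t-b^*$, so that $y-X\hat b^t=\varepsilon-Xh_t$, and put $d_{ti}=(S_tD_t)_{ii}$. For $J\subset[n]$, let $h_t^J$ be the error of the algorithm run with the batches $I_t\setminus J$ and the same $a_t$. It does not depend on the rows indexed by $J$. We abbreviate $h_t^{\{i\}}$ and $h_t^{\{i,k\}}$ to $h_t^i$ and $h_t^{ik}$.

**Lemma A.1** (Proved in Appendix C.1). *For all $s,t\in[T]$, $J\subset[n]$ and $i\in[n]$,*
$$
\|\Gamma_{ts}\|\lesssim n^{-1},\qquad \|h_t^J\|\lesssim1,\qquad \|h_t^J-h_t^{J\cup\{i\}}\|\lesssim n^{-1/2}.
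$$
*Consequently $\|\Gamma_{ts}\|_F\lesssim n^{-1/2}$, $\|X\Gamma_{ts}X^\top\|\lesssim1$, $\|W\|\lesssim1$ and $\|\hat K\|\lesssim n$.*

**Lemma A.2** (Second-order Stein formula [8, Theorem 2.1]). *Let $x\sim N(0,\Sigma)$. Let $m:\mathbb R^p\to\mathbb R^p$ be locally Lipschitz, with $m=m(x)$ and its Jacobian $\nabla m=\nabla m(x)$ square integrable. Then*
$$
\mathbb E\big[(x^\top m-\operatorname{Tr}(\Sigma\nabla m))^2\big]
=\mathbb E\big[m^\top\Sigma m+\operatorname{Tr}\big((\Sigma\nabla m)^2\big)\big]
\le\kappa^2\,\mathbb E\big[\|m\|^2+\|\nabla m\|_F^2\big].
$$

The identity is Gaussian integration by parts, applied twice.

**Lemma A.3** (Proved in Appendix C.2). *On an enlarged probability space there is a matrix $Z$ with the same law as $X$, independent of $(D_t,\tilde D_t)_{t\le T}$, such that $\operatorname{rank}(X-Z)\le2T$.*

## B Proof of main results

Write $\beta=n^{-1/2}+\|\varepsilon\|/n$.

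### B.1 Proof of Theorem 3.6

Let $\ell\in\mathbb R^n$ be the vector of leave-one-out residuals, $\ell_i=\varepsilon_i-x_i^\top h_t^i$.

**Step 1: $\hat c$ is close to $\ell$.** Let $\nabla_i$ denote the Jacobian in $x_i$, with $\varepsilon$ and the other rows fixed. Differentiating (2) gives
$$
\nabla_ih_{s+1}=P_s\nabla_ih_s+a_s\tilde D_s\big(f_{si}I_p-d_{si}x_ih_s^\top\big),
$$
where $f_{si}$ is the $i$-th entry of $f_s$. By (4),
$$
\nabla_ih_t=\sum_s\big(f_{si}\Gamma_{ts}-d_{si}\Gamma_{ts}x_ih_s^\top\big).
$$
We have $|f_{si}|\le\delta$, and each rank-one term $d_{si}\Gamma_{ts}x_ih_s^\top$ has norm $\lesssim n^{-1/2}$. Hence
$$
\|\nabla_ih_t\|_F\lesssim n^{-1/2},\qquad 
\Big|\operatorname{Tr}(\Sigma\nabla_ih_t)-\sum_sW_{ts}f_{si}\Big|\lesssim n^{-1/2}.
$$
Apply Lemma A.2 in $x_i$ to $m=h_t-h_t^i$, which satisfies $\|m\|\lesssim n^{-1/2}$ and $\nabla_im=\nabla_ih_t$. Since $\ell_i-\hat c_i=x_i^\top m-\sum_sW_{ts}f_{si}$, we get $\mathbb E(\ell_i-\hat c_i)^2\le C/n$. Summing over $i$,
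$$
\mathbb E\|\hat c-\ell\|^2\le C. \tag{7}
$$

**Step 2: $\|\ell\|^2/n$ is close to $r_t$.** Define
$$
Y_i(h)=(\varepsilon_i-x_i^\top h)^2-\varepsilon_i^2-h^\top\Sigma h,\qquad \sigma_i^2=1+\varepsilon_i^2 .
$$
For deterministic $h,h'$ we have $\mathbb EY_i(h)=0$ and
$$
Y_i(h)-Y_i(h')=-2\varepsilon_ix_i^\top(h-h')+(h-h')^\top(x_ix_i^\top-\Sigma)(h+h').
$$
The second moment of this difference is at most $C\|h-h'\|^2(\varepsilon_i^2+\|h+h'\|^2)$. Condition on the rows other than $x_i$, and take $h=h_t^i$ with $h'=0$ or $h'=h_t^{ik}$. Lemma A.1 gives
$$
\mathbb E\,Y_i(h_t^i)^2\le C\sigma_i^2,\qquad 
\mathbb E\big(Y_i(h_t^i)-Y_i(h_t^{ik})\big)^2\le C\sigma_i^2/n .
$$
For $i\ne k$,
$$
\mathbb E\big[Y_i(h_t^i)Y_k(h_t^k)\big]
=\mathbb E\Big[\big(Y_i(h_t^i)-Y_i(h_t^{ik})\big)\big(Y_k(h_t^k)-Y_k(h_t^{ik})\big)\Big]\le\frac{C\sigma_i\sigma_k}n .
$$
The equality holds because $Y_i(h_t^{ik})$ does not involve $x_k$, so the products containing it vanish on integrating over $x_k$. The remaining extra product vanishes on integrating over $x_i$. Since $(\sum_i\sigma_i)^2\le n\sum_i\sigma_i^2$, it follows that
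$$
\mathbb E\Big(\sum_iY_i(h_t^i)\Big)^2\le C(n+\|\varepsilon\|^2).
$$
Now
$$
\|\ell\|^2-nr_t=\sum_iY_i(h_t^i)+\sum_i\big(\|\Sigma^{1/2}h_t^i\|^2-\|\Sigma^{1/2}h_t\|^2\big),
$$
and each term of the last sum is $\lesssim n^{-1/2}$ in absolute value. Therefore
$$
\mathbb E\big|\|\ell\|^2/n-r_t\big|\le C\beta. \tag{8}
$$

**Step 3: conclusion.** We have $\big|\|\hat c\|^2-\|\ell\|^2\big|\le\|\hat c-\ell\|^2+2\|\hat c-\ell\|\|\ell\|$ and $\mathbb E\|\ell\|^2\le\|\varepsilon\|^2+Cn$. So (7), (8) and the Cauchy–Schwarz inequality yield
$$
\mathbb E|\hat r_t-r_t|\le C\beta. \tag{9}
$$
By Markov's inequality, the conditional probability of $|\hat r_t-r_t|>\zeta$ is at most
$$
\min\{1,C\beta/\zeta\}\le\max\{1,C/\zeta\}\min\{1,\beta\}.
$$
Averaging over the noise and the batches gives the stated bound.

Finally, $\|\varepsilon\|\le n^{3/4}+\sum_i|\varepsilon_i|\mathbf 1\{|\varepsilon_i|>n^{1/4}\}$. Under Assumption 3.2, dominated convergence then gives $\mathbb E\|\varepsilon\|/n\to0$, so $\alpha_n\to0$. ∎

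### B.2 Proof of Proposition 3.8

For $B\in\mathbb R^{n\times p}$, define $P_t(B)$, $\Gamma_{ts}(B)$, $W(B)$, $\hat A(B)$ and $\hat K(B)$ by writing $B$ in place of $X$ in (3) and (5), **keeping the Jacobians $D_t,\tilde D_t$ of the original trajectory**. Set $R(B)=\hat A(B)-\hat K(B)W(B)$.

Take $Z$ from Lemma A.3, and in this subsection let $L=1+(\|X\|+\|Z\|)/\sqrt n$. The matrix bounds of Lemma A.1 use only the norms of the factors in (3). They therefore hold at every $B$ with $\|B\|\le L\sqrt n$.

**Step 1: replace $X$ by $Z$.** Each $P_k(X)-P_k(Z)$ has rank at most $4T$. Replacing one factor at a time shows that
$$
n\Gamma_{ts}(X)-n\Gamma_{ts}(Z)\qquad\text{and}\qquad X\Gamma_{ts}(X)X^\top-Z\Gamma_{ts}(Z)Z^\top
$$
have rank at most $4T^2$. Both have norm $\lesssim1$. The absolute value of a trace is at most the rank times the norm. So each entry of $nW$, $\hat A$ and $\hat K$ changes by $\lesssim1$ when $X$ is replaced by $Z$. Since $\|W\|\lesssim1$ and $\|\hat K\|\lesssim n$,
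$$
\|R(X)-R(Z)\|\lesssim1 .
$$
It remains to bound $R(Z)$. For the rest of this subsection, matrices without an argument are evaluated at $Z$.

**Step 2: remove one row.** Let $z_i$ be the $i$-th row of $Z$. Let $P_t^i$ and $\Gamma^i_{ts}$ be evaluated at $Z$ with this row set to zero, so that $P_t^i=P_t+a_td_{ti}\tilde D_tz_iz_i^\top$. For fixed $s$, the difference $\xi_t=\Gamma_{ts}^i-\Gamma_{ts}$ obeys the recursion in (4) with $q_t=d_{ti}z_iz_i^\top\Gamma_{ts}^i$. Hence
$$
\Gamma_{ts}^i-\Gamma_{ts}=\sum_kd_{ki}\,\Gamma_{tk}z_iz_i^\top\Gamma_{ks}^i. \tag{10}
$$
Introduce the $T\times T$ matrices
$$
Q_i=(z_i^\top\Gamma_{ts}z_i)_{t,s},\quad V_i=(z_i^\top\Gamma^i_{ts}z_i)_{t,s},\quad 
E_i=\operatorname{diag}(d_{ti})_t,\quad F_i=\operatorname{diag}\big((D_t)_{ii}\big)_t .
$$
Multiplying (10) by $z_i^\top$ on the left and $z_i$ on the right gives $Q_i=(I-Q_iE_i)V_i$. Since $D_t$ and $S_t$ are diagonal, (5) reads $\hat A=\sum_iF_iQ_i$ and $\hat K=\sum_iF_i(I-Q_iE_i)$. We obtain the exact identity
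$$
R(Z)=\sum_{i=1}^nF_i(I-Q_iE_i)(V_i-W). \tag{11}
$$

**Step 3: bound $V_i-W$.** By Lemma A.3, $z_i\sim N(0,\Sigma)$ is independent of $\Gamma_{ts}^i$. The variance of a Gaussian quadratic form (Lemma A.2 with $m$ linear) gives
$$
\mathbb E\big(z_i^\top\Gamma_{ts}^iz_i-\operatorname{Tr}(\Sigma\Gamma_{ts}^i)\big)^2\le C\,\mathbb E\|\Gamma_{ts}^i\|_F^2\le C/n .
$$
By (10), $\Gamma_{ts}^i-\Gamma_{ts}$ has rank at most $T$, so $|\operatorname{Tr}(\Sigma\Gamma_{ts}^i)-W_{ts}|\lesssim1/n$. Thus $\mathbb E\|V_i-W\|^2\le C/n$.

Since $\|F_i(I-Q_iE_i)\|\lesssim1$, the Cauchy–Schwarz inequality bounds the expected norm of each term in (11) by $Cn^{-1/2}$. Therefore $\mathbb E\|R(Z)\|\le C\sqrt n$, and Step 1 finishes the proof. ∎

### B.3 Proof of Theorem 3.7

All matrices are again evaluated at $X$, and $L=1+\|X\|/\sqrt n$.

Write $\hat K=\Delta(I-N)$, where $\Delta=\operatorname{diag}(\operatorname{Tr}D_s)_s$ and $N$ is strictly lower triangular. Because $D_s\succeq0$, we have $|\operatorname{Tr}(D_sB)|\le\|B\|\operatorname{Tr}D_s$ for every $n\times n$ matrix $B$. So (5) gives $\|N\|\lesssim1$ and $\|\Delta^{-1}\hat A\|\lesssim1$. Since $(I-N)^{-1}=\sum_{k=0}^{T-1}N^k$,
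$$
\|\tilde W\|\lesssim1,\qquad \|\tilde W-W\|\lesssim\frac{\|\hat A-\hat KW\|}{\min_s\operatorname{Tr}D_s}.
$$

Let $\Omega$ be the event that $\|X\Sigma^{-1/2}\|\le2\sqrt n+\sqrt p$ and that at most $n/3$ of the $|\varepsilon_i|$ exceed $M$. By (6) and Hoeffding's inequality, its complement has unconditional probability at most $e^{-n/2}+e^{-n/18}\le2e^{-n/18}$.

On $\Omega$, $L$ is bounded by a constant, so $\|Xh_s\|^2\le C^2n/3$ for a suitable $C$ and all $s$. Thus at most $n/3$ indices have $|x_i^\top h_s|>C$. At least $n/3$ of the residuals $\varepsilon_i-x_i^\top h_s$ then lie in $[-M-C,M+C]$, and $\operatorname{Tr}D_s\ge\mu n/3$. Proposition 3.8 gives
$$
\mathbb E\big[\mathbf 1_\Omega\|\tilde W-W\|\big]\le\frac C{\mu\sqrt n}. \tag{12}
$$

Since $\|f_s\|\le\delta\sqrt n$, on $\Omega$ we have
$$
\|\tilde c-\hat c\|\le C\sqrt n\,\|\tilde W-W\|,\qquad \|\tilde c\|+\|\hat c\|\le C(\sqrt n+\|\varepsilon\|)=Cn\beta .
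$$
Hence $|\tilde r_t-\hat r_t|\le C\beta\sqrt n\,\|\tilde W-W\|$ on $\Omega$. Combining this with (9) and (12),
$$
\mathbb E\big[\mathbf 1_\Omega|\tilde r_t-r_t|\big]\le C\beta/\mu .
$$
Apply Markov's inequality as in Appendix B.1 and add $\mathbb P(\Omega^c)$. ∎

## C Proof of results in Appendix A

### C.1 Proof of Lemma A.1

We have $a_t\le C/n$, and $D_t,\tilde D_t,S_t$ have norm at most $1$. So $\|P_t\|\lesssim1$ and $\|\Gamma_{ts}\|\lesssim1/n$. The four listed consequences follow from this and $p\le\gamma n$.

Since $\|\phi_t(v)\|\le\|v\|$, one step of (2) increases the norm of the iterate by at most $a_t\|X\|\delta\sqrt n\lesssim1$, whichever observations are deleted. This bounds $\|h_t^J\|$.

For any $I\subset[n]$, the map $h\mapsto\sum_{l\in I}x_l\psi(\varepsilon_l-x_l^\top h)$ is $\|X\|^2$-Lipschitz, and each summand has norm at most $\delta\|X\|$. Therefore $u_t=\|h_t^J-h_t^{J\cup\{i\}}\|$ satisfies
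$$
u_1=0,\qquad u_{t+1}\le(1+a_t\|X\|^2)u_t+a_t\delta\|X\|,
$$
which gives $u_t\lesssim n^{-1/2}$. ∎

### C.2 Proof of Lemma A.3

Let $G=X\Sigma^{-1/2}$, and let $G'$ be an independent copy of $G$. The Jacobians are functions of the $2T$ vectors
$$
Xh_1,\;X^\top f_1,\;\dots,\;Xh_T,\;X^\top f_T .
$$
Observing one of these vectors is equivalent to observing $Gu$ or $G^\top u$, for a vector $u$ determined by the earlier ones. Let $\mathcal F_k$ be the $\sigma$-field generated by the first $k$ of them.

We claim that there are $\mathcal F_k$-measurable orthogonal projections $U$ on $\mathbb R^n$ and $V$ on $\mathbb R^p$ such that:

- $\dim\ker U+\dim\ker V\le k$;
- $G-UGV$ is $\mathcal F_k$-measurable;
- given $\mathcal F_k$, the matrix $UGV$ has the law of $UG'V$.

For $k=0$, take the identities. Suppose the claim holds for $k$ and the next observation is $Gu$; the case $G^\top u$ is symmetric. If $Vu=0$, then $Gu=(G-UGV)u$ is already known and nothing changes. Otherwise put $q=Vu/\|Vu\|$ and $V'=V-qq^\top$. Then
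$$
UGV=UGV'+(UGq)q^\top,\qquad Gu=(G-UGV)u+\|Vu\|\,UGq .
$$
The second identity shows that $\mathcal F_{k+1}$ is generated by $\mathcal F_k$ and $UGq$. Given $\mathcal F_k$, the terms $UGV'$ and $UGq$ are jointly Gaussian, and they are independent because $V'q=0$. So the claim holds for $k+1$ with $(U,V')$.

With the projections obtained at $k=2T$, set
$$
\tilde G=UGV+(G'-UG'V),\qquad Z=\tilde G\,\Sigma^{1/2}.
$$
The map $B\mapsto UBV$ is an orthogonal projection for the Frobenius inner product. Hence $\tilde G$ is standard Gaussian given $\mathcal F_{2T}$, and so it is independent of $\mathcal F_{2T}$. Finally, with $B=G-G'$,
$$
G-\tilde G=B-UBV=(I-U)B+UB(I-V)
$$
has rank at most $2T$. ∎

## D The constant in Theorem 3.7 must depend on the loss

This example supports Remark 3.9 and is not used in the proofs above. It satisfies Assumptions 3.1–3.5 with fixed parameters, but its loss varies with $n$.

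**Construction.** Take $T=3$, $p=2n$, $\Sigma=I_p$, $b^*=\hat b^1=0$ and $\varepsilon=0$. Write $x_i=(g_i,z_i)\in\mathbb R^n\times\mathbb R^n$. Let $I_1=[n]\setminus\{1\}$, $I_2=I_3=[n]$, $a_1=2/n$ and $a_2=a_3=1/n$.

Choose a smooth $\chi:\mathbb R^n\to[0,1]$ with bounded gradient, equal to $1$ when $\min_j|v_j|\ge n^{-3}$ and to $0$ when $\min_j|v_j|\le n^{-3}/2$. Choose $0<\tau\le1/n$ with $\tau\sup\|\nabla\chi\|\le1$. With $\omega=\operatorname{sign}(v)/\sqrt n$, define
$$
\phi_1(u,v)=\tfrac12(v-u,\,-v),\qquad 
\phi_2(u,v)=\tfrac12\Big(0,\;v+\tfrac\tau2\chi(v)\sin(u^\top\omega/\tau)\,\omega\Big),
$$
and let $\phi_3$ be the identity. These maps are smooth and 1-Lipschitz, and they vanish at $0$.

Let $\theta$ be a nonnegative continuous function that is positive exactly on $(-1,-1/4)$. For small $\sigma>0$, the function
$$
\psi(x)=1+\sigma\int_{-\infty}^x\big(\theta(s)+\sigma e^{-s^2}\big)\,ds
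$$
is admissible with $\delta=2$.

**The limit $\sigma\to0$ at fixed $n$.** The trajectory converges to the one with $\psi\equiv1$. For that trajectory,
$$
v_2=(u,v),\qquad u=\frac1n\Big(g_1+\sum_{i\ge2}z_i\Big),\qquad v=\frac{z_1}n,\qquad 
\Big\|\hat b^3-\Big(0,\frac{z_1}{2n}\Big)\Big\|\le\frac1n .
$$
With probability tending to one as $n\to\infty$, we have $\min_j|v_j|>n^{-3}$, the first residual at time $3$ lies in $(-1,-1/4)$, and all other residuals at that time lie in $(-1/4,1/4)$.

On this event, $D_3/\operatorname{Tr}D_3\to e_1e_1^\top$ as $\sigma\to0$. Moreover every $D_s\to0$, so the matrix $N$ of Appendix B.3 tends to $0$. Thus $\tilde W_{3s}\to x_1^\top\Gamma_{3s}x_1$, where now $\Gamma_{32}=\tilde D_2/n$ and $\Gamma_{31}=2\tilde D_2\tilde D_1/n$. Both limits are $O_P(1)$. Since $(I+2\tilde D_1)x_1=(z_1,0)$, their sum is
$$
\frac{(\omega^\top z_1)^2}{4n}\cos(u^\top\omega/\tau)=\frac{\cos(u^\top\omega/\tau)}{2\pi}+o_P(1).
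$$

**Conclusion.** In this limit, $f_2$ is the all-ones vector and $f_1=f_2-e_1$. Both $r_3$ and $\|X\hat b^3\|^2/n$ are $o_P(1)$. Hence
$$
\tilde r_3-r_3=\frac{\cos^2(u^\top\omega/\tau)}{4\pi^2}+o_P(1).
$$
Because $u$ is independent of $\omega$, the variable $u^\top\omega$ is a centered Gaussian. So the squared cosine has mean at least $1/2$, and it is at least $1/4$ with probability at least $1/3$.

By Fatou's lemma, for every large $n$ there is a $\sigma>0$ with $\mathbb P(|\tilde r_3-r_3|>1/200)\ge1/4$. Here $\alpha_n=n^{-1/2}$, so the bound of Theorem 3.7 cannot hold with a constant independent of $\rho$. ∎
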